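\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\def\d{\mathrm d}
\def\tr{\operatorname{tr}}
\def\1{\mathbf 1}
\def\W{\mathcal W}
\def\G{\mathbb G}
\def\h{\mathrm h}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\pa{\partial}
\def\ba{\mathbf a}
\def\QED{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large The extended Goldman form in Fock--Goncharov coordinates\\[3pt] via a central extension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\bf Abstract\end{center}
We give a short, self-contained proof of the theorem of Bertola and Korotkin that the extended Goldman form on the $SL(n)$ character variety of a punctured surface is log-canonical in Fock--Goncharov coordinates, and we recover all of its coefficients. We lift the monodromy to a central extension by two-forms and read off the form at the punctures, so no graph has to be transformed. The contribution of a triangle is computed from three projectors that add up to the identity. We also find a normalization of the toric variables which makes the coefficients integers for odd $n$.

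\tableofcontents

\section{Introduction}

Let $\mathcal C$ be a closed oriented surface of genus $g$ with punctures $t_1,\dots,t_N$, where $N\ge1$ and $2g-2+N>0$. Its $SL(n)$ character variety carries the Goldman bracket \cite{Goldman}, whose symplectic leaves are obtained by fixing the eigenvalues of the local monodromies. Alekseev and Malkin \cite{AM} computed the symplectic form of a leaf. Remembering the eigenvectors as well leads to the extended spaces of Jeffrey \cite{Jeffrey} and Boalch \cite{Boalch}. Bertola and Korotkin \cite{BK} expressed the two-form of the extended space in the coordinates of Fock and Goncharov \cite{FG}. Our purpose is to give a simpler proof of their result.

Choose standard generators of the fundamental group $\pi_1$ of the punctured surface, with
\begin{equation}\label{rel}
\gamma_1\cdots\gamma_N\prod_{\ell=1}^g\alpha_\ell\beta_\ell^{-1}\alpha_\ell^{-1}\beta_\ell=1 .
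\end{equation}
A point of the extended space $\wh{\mathcal M}$ is a representation $\pi_1\to SL(n)$, sending $\gamma_k,\alpha_\ell,\beta_\ell$ to $M_k,A_\ell,B_\ell$, together with diagonalizations with distinct eigenvalues
$$
M_k=C_k\Lambda_kC_k^{-1},\qquad
\Lambda_k={\rm diag}\Big(m_{k;1},\frac{m_{k;2}}{m_{k;1}},\dots,\frac1{m_{k;n-1}}\Big),\qquad C_k\in SL(n).
$$
These data are taken up to simultaneous conjugation, which acts on the $C_k$ from the left. To write the form, diagonalize also $A_\ell=C_i\Lambda_iC_i^{-1}$, where $i=N+2\ell-1$, and set $C_{i+1}=B_\ell^{-1}C_i$ and $\Lambda_{i+1}=\Lambda_i^{-1}$. For all $i\le N+2g$ put $M_i=C_i\Lambda_iC_i^{-1}$ and $K_i=M_1\cdots M_i$, so that $K_0=K_{N+2g}=\1$. The extended Goldman form $\W$ of \cite{BK} is defined by
\begin{align}\label{W}
2\W&=\sum_{i=1}^{N+2g}\Big(\tr\big(\d K_{i-1}K_{i-1}^{-1}\wedge\d K_iK_i^{-1}\big)+\phi_i\Big),\\
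\phi_i&=\tr\big(\Lambda_iC_i^{-1}\d C_i\wedge\Lambda_i^{-1}C_i^{-1}\d C_i\big)+2\tr\big(C_i^{-1}\d C_i\wedge\Lambda_i^{-1}\d\Lambda_i\big).\nonumber
\end{align}

\begin{theorem}[Bertola--Korotkin]\label{main}
Fix a triangulation of $\mathcal C$ with vertices at the punctures. Let $\sigma_j$ be the logarithmic Fock--Goncharov coordinates and $\rho_{k;j}$ the toric variables. Then
\begin{equation}\label{mainf}
\W=\sum_{j<k}n_{jk}\,\d\sigma_j\wedge\d\sigma_k+n\sum_{k=1}^N\sum_{j=1}^{n-1}\d\log m_{k;j}\wedge\d\rho_{k;j}
\end{equation}
with explicit integers $n_{jk}$. Up to sign, each $m_{k;j}$ is the exponential of an integer linear combination of the $\sigma$'s.
\end{theorem}

The explicit formula is Theorem \ref{explicit}. For odd $n$, the toric variables of \cite{BK} can give half-integer $n_{jk}$. In that case they are to be shifted by linear functions of the $\log m_{k;j}$, as in Proposition \ref{integer}.

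The proof in \cite{BK} attaches a two-form to every graph with jump matrices and shows that it is invariant under four moves. The moves are then used to bring a graph representing \eqref{W} and a graph built from the triangulation to a common shape. The contribution of a triangle is found from the pattern of zero entries in the logarithmic derivatives of its matrices. We replace these steps by two observations.
\begin{enumerate}
\item The group of matrix-valued functions has a central extension by two-forms. For \emph{any} lift of the monodromy to this extension, $2\W$ is a sum of central elements, one for each puncture (Theorem \ref{local}). This follows from the relation \eqref{rel}, and the position of the generators relative to the triangulation plays no role.
\item The derivative of the relation between the three matrices of a triangle says that three projectors add up to $\1$. The traces of products of projectors that enter the form then vanish, and only the ranks remain (Proposition \ref{face}).
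\end{enumerate}
No result of \cite{BK} or of any other paper is used. The triangle relation, which is part of the construction of the coordinates and is quoted in \cite{BK}, is proved in Appendix \ref{app}.

\begin{remark}\rm
The central extension is taken from \v Severa \cite{Severa}, who writes the symplectic form of a moduli space as a product of lifted holonomies around a polygon; see also \cite{Mein}. Arguments with lifts of the relation \eqref{rel} go back to Milnor's work on the Euler class \cite{Milnor}. The computation of $\phi_i$ in Section \ref{secW} and the reduction of triangular matrices to their diagonals (Lemma \ref{tri}) are as in \cite{BK}. A similar calculus appears in \cite{Mellit,CGGS}.

Our projectors generate the eruption flows of Sun, Wienhard and Zhang \cite{SWZ}. Sun and Zhang \cite{SZ} and Bonahon, S\"ozen and Zeybek \cite{BSZ} used these flows to compute the Goldman form on the Hitchin component of a closed surface. For punctured surfaces, Sun \cite{Sun} compared the Goldman and Fock--Goncharov brackets by means of the swapping algebra. These works concern the character variety itself rather than $\wh{\mathcal M}$.
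\end{remark}

\noindent{\bf Conventions.} Paths are composed from left to right, and the loops $\gamma_k$ run clockwise around the punctures. This matches \cite{BK}, where a local monodromy is the inverse of a counterclockwise product of jump matrices. Our $\rho_{k;j}$ have the sign required by \eqref{mainf}, which is opposite to that of \cite[Section 4.1]{BK}. All considerations are local.

\section{The central extension by two-forms}

Let $\mathcal G$ be the group of holomorphic maps from a parameter space $U$ to $GL(n)$. For $X,Y\in\mathcal G$ define a two-form on $U$ by
$$
\langle X,Y\rangle=\tr\big(X^{-1}\d X\wedge\d Y\,Y^{-1}\big).
$$
Since $\tr(\theta\wedge\theta)=0$ for every matrix $\theta$ of one-forms, we also have
\begin{equation}\label{alt}
\langle X,Y\rangle=\tr\big(\d X\,X^{-1}\wedge\d(XY)(XY)^{-1}\big).
\end{equation}
Thus $\langle X,Y\rangle=0$ if one of $X$, $Y$, $XY$ is constant. Moreover,
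$$
\langle X,Y\rangle+\langle XY,Z\rangle=\langle X,YZ\rangle+\langle Y,Z\rangle ,
$$
because by the Leibniz rule both sides equal $\langle X,Y\rangle+\langle Y,Z\rangle+\tr(X^{-1}\d X\wedge Y\d Z\,Z^{-1}Y^{-1})$.

Hence the formal symbols $e^\omega\wh X$, with $\omega$ a two-form and $X\in\mathcal G$, form a group $\wh{\mathcal G}$ under the law
$$
e^{\omega}\wh X\cdot e^{\omega'}\wh Y=e^{\omega+\omega'+\langle X,Y\rangle}\,\wh{XY}.
$$
The elements $e^\omega=e^\omega\wh\1$ are central, $\wh X^{-1}=\wh{X^{-1}}$, and
\begin{equation}\label{prod}
\wh X_1\cdots\wh X_k=\exp\Big(\sum_{j=2}^k\langle X_1\cdots X_{j-1},X_j\rangle\Big)\,\wh{X_1\cdots X_k}.
\end{equation}
We call $e^\omega\wh X$ a \emph{lift} of $X$. Two lifts of $X$ differ by a central factor. Therefore \emph{conjugation by a lift, and the commutator of two lifts, do not depend on the choice of the lifts.}

\begin{lemma}\label{tri}
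Let $X_1,\dots,X_k\in\mathcal G$ be lower triangular with product $\1$. Suppose that the diagonal part of $X_i$ is $\exp x_i$ times a constant matrix, with $x_i$ diagonal. Then
$$
\wh X_1\cdots\wh X_k=\exp\sum_{i<j}\tr(\d x_i\wedge\d x_j).
$$
\end{lemma}
{\bf Proof.} Taking the diagonal part of lower triangular matrices respects products, differentials and traces. So the $j$th term in \eqref{prod} is $\tr\big(\d(x_1+\dots+x_{j-1})\wedge\d x_j\big)$. \QED

\section{The extended Goldman form as a sum over the punctures}\label{secW}

Let the matrices entering \eqref{W} depend holomorphically on a point of $U$. The monodromy is then a homomorphism $\pi_1\to\mathcal G$.

\begin{theorem}\label{local}
Let $\wt M:\pi_1\to\wh{\mathcal G}$ be any homomorphism lifting the monodromy. Define two-forms $w_1,\dots,w_N$ by
\begin{equation}\label{wk}
\wh C_k\wh\Lambda_k\wh C_k^{-1}=e^{w_k}\,\wt M(\gamma_k).
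\end{equation}
Then $2\W=w_1+\dots+w_N$.
\end{theorem}
{\bf Proof.} Put $\mathbf M_i=\wh C_i\wh\Lambda_i\wh C_i^{-1}$ for $i\le N+2g$. With $c=C_i^{-1}\d C_i$ and $l=\Lambda_i^{-1}\d\Lambda_i$ we have
$$
\langle C_i,\Lambda_i\rangle+\langle C_i\Lambda_i,C_i^{-1}\rangle=\tr(c\wedge l)-\tr\big((\Lambda_i^{-1}c\Lambda_i+l)\wedge c\big)=\phi_i ,
$$
so $\mathbf M_i=e^{\phi_i}\wh M_i$. By \eqref{alt} and \eqref{prod}, the definition \eqref{W} now reads
$$
e^{2\W}=\mathbf M_1\cdots\mathbf M_{N+2g}.
$$
For $i=N+2\ell-1$ the element $\mathbf M_i$ is a lift of $A_\ell$, and $\mathbf M_{i+1}=\wh B_\ell^{-1}\mathbf M_i^{-1}\wh B_\ell$. Since commutators do not depend on the lifts, $\mathbf M_i\mathbf M_{i+1}=\wt M(\alpha_\ell\beta_\ell^{-1}\alpha_\ell^{-1}\beta_\ell)$. Substituting this and \eqref{wk} into the product and using \eqref{rel}, we get $e^{2\W}=e^{w_1+\dots+w_N}$. \QED

The forms $w_k$ do not involve the eigenvectors of the $A_\ell$. Their sum therefore extends $2\W$ to the points where some $A_\ell$ is not diagonalizable.

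\section{The form $\W$ on a triangulated surface}

Let $\Sigma_0$ be a triangulation with vertices at the punctures; loops and self-folded triangles are allowed. Number the corners of each triangle $f$ clockwise by $i=1,2,3$, and draw an arc $\mathcal E_f^{(i)}$ from the $i$th corner to the centre of $f$. A \emph{ray} at a puncture $v$ is an arc or an oriented edge $s$ that starts at $v$; we write $s\perp v$. Each edge thus gives two rays, even if it is a loop. Arcs and edges alternate around $v$. We order them counterclockwise, $s_1\prec\dots\prec s_{2q}$, starting from a chosen arc. Quantities attached to $v=t_k$ are indexed by $v$ or by $k$.

\subsection{Fock--Goncharov coordinates}

We use the parametrization of \cite{FG} in the form given in \cite[Section 4.1]{BK}. Let $P$ be the antidiagonal permutation matrix and $\varepsilon={\rm diag}(1,-1,1,\dots)$. For $1\le a,b\le n-1$ put
$$
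\h_a={\rm diag}\big((n-a)\1_a,\,-a\1_{n-a}\big),\qquad \G_{ab}=\tr(\h_a\h_b)=n\big(n\min(a,b)-ab\big).
$$
The matrix $\G$ is $n^2$ times the inverse Cartan matrix. We have $P\h_aP=-\h_{n-a}$, and so $\G_{n-a,n-b}=\G_{ab}$.

\medskip\noindent{\bf Edge coordinates.} An edge $e$ with a chosen orientation carries coordinates $\zeta_{e;1},\dots,\zeta_{e;n-1}$ and the matrix
$$
S_e=\exp\Big(-\sum_a\zeta_{e;a}\h_a\Big)P\varepsilon .
$$
The opposite edge carries $S_{-e}=S_e^{-1}$. Up to the sign $(-1)^{n-1}$, it is given by the same formula with $\zeta_{-e;a}=\zeta_{e;n-a}$.

\medskip\noindent{\bf Face coordinates.} A triangle $f$ carries coordinates $\xi_\ba=\xi_{f;\ba}$, indexed by the triples $\ba=(a_1,a_2,a_3)=(a,b,c)$ of positive integers with sum $n$. The arc $\mathcal E^{(i)}_f$ carries the matrix $T_i$, where
\begin{equation}\label{T}
T_1=\varepsilon L_{n-1}\cdots L_1P,\qquad
L_c=\exp\Big(\sum_{a+b=n-c}\xi_{abc}\,\h_{n-a}\Big)\Big(\1+\sum_{j=c}^{n-1}E_{j+1,j}\Big),
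\end{equation}
and $E_{j+1,j}$ are matrix units. The matrices $T_2$ and $T_3$ are obtained from $T_1$ by putting $\xi_{abc}$ in the place of $\xi_{bca}$ and of $\xi_{cab}$, respectively. (These are the matrices $A_i$ of \cite{BK}; we have commuted the diagonal factors of $L_c$ to the left.) We use only two of their properties.
\begin{itemize}
\item[(T1)] $T_iP$ is a product of the factors $\exp(\xi_\ba\h_{n-a_i})$, each occurring once, and of constant lower triangular matrices with diagonal entries $\pm1$. This is clear from \eqref{T}.
\item[(T2)] $T_1T_2T_3=\1$. See Appendix \ref{app}.
\end{itemize}
The $\zeta$'s and $\xi$'s together are the coordinates $\sigma_j$ of Theorem \ref{main}.

\medskip\noindent{\bf Monodromy.} A path picks up the matrix of a ray when it crosses the ray from right to left, and the inverse matrix when it crosses the other way. The holonomy of the path is the product of these matrices. A small clockwise loop around the centre of a triangle has holonomy $T_1T_2T_3=\1$. Hence holonomy is invariant under homotopy in the punctured surface, and it defines the monodromy representation.

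The holonomy of a small counterclockwise loop around $v$, starting just before $s_1$, is a product of $q$ factors of the form $T_iS_e=(T_iP)(PS_e)$. We write it as
$$
Q_v=Y_{s_1}\cdots Y_{s_{2q}},\qquad Y_s=T_iP\ \text{ for } s=\mathcal E_f^{(i)},\qquad Y_s=PS_e\ \text{ for } s=e .
$$
Every $Y_s$ is lower triangular. Up to the signs of its entries, the diagonal part of $Y_s$ is $\exp\eta_s$, where
\begin{equation}\label{eta}
\eta_s=\sum_{a=1}^{n-1}\eta_{s;a}\h_{n-a},\qquad
\eta_{s;a}=\begin{cases}\sum_{\ba:\,a_i=a}\xi_{f;\ba},& s=\mathcal E_f^{(i)},\\[2pt] \zeta_{e;a},& s=e.\end{cases}
\end{equation}
The matrix $\Lambda_v$ is the diagonal part of $Q_v^{-1}$. Up to signs it equals $\exp\lambda_v$, where $\lambda_v=-\sum_{s\perp v}\eta_s$. Since $m_{v;j}$ is the product of its first $j$ entries,
\begin{equation}\label{m}
m_{v;j}=\pm\exp\Big(\frac1n\tr(\h_j\lambda_v)\Big)=\pm\exp\Big(-\sum_{s\perp v}\sum_a\frac{\G_{j,n-a}}n\,\eta_{s;a}\Big).
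\end{equation}
The numbers $\G_{j,n-a}/n$ are integers, which proves the last assertion of Theorem \ref{main}.

\medskip\noindent{\bf Toric variables.} The entries of $\Lambda_v$ are assumed distinct. So for any $\rho_{v;1},\dots,\rho_{v;n-1}$ there is a unique lower triangular matrix $R_v$ with $Q_v^{-1}=R_v\Lambda_vR_v^{-1}$ and with diagonal part $\exp r_v$, where $r_v=-\sum_j\rho_{v;j}\h_j$. The generator $\gamma_v$ follows a path $\delta_v$, runs backwards along the small loop, and returns along $\delta_v$. We set $C_v=G_vR_v$, where $G_v$ is the holonomy of $\delta_v$.

This defines the point of $\wh{\mathcal M}$ with coordinates $(\zeta,\xi,\rho)$. From now on $U$ is an open set in the space of these coordinates.

\subsection{The contribution of a triangle}

Put $\omega_f=-\langle T_1,T_2\rangle$. By (T2) and \eqref{prod},
\begin{equation}\label{TTT}
\wh T_1\wh T_2\wh T_3=e^{-\omega_f}.
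\end{equation}

\begin{proposition}\label{face}
We have $\omega_f=\frac12\sum_{\ba,\ba'}F_{\ba\ba'}\,\d\xi_{f;\ba}\wedge\d\xi_{f;\ba'}$, where
\begin{equation}\label{F}
F_{\ba\ba'}=n\,(a_ia'_{i+1}-a_i'a_{i+1})\quad\text{for any $i\in\mathbb Z/3$ with }\ (a_i'-a_i)(a'_{i+1}-a_{i+1})\ge0 .
\end{equation}
Such an $i$ exists, since among three real numbers there are two with nonnegative product.
\end{proposition}
{\bf Proof.} Let $\pa=\pa/\pa\xi_\ba$, and mark with primes the objects attached to $\ba'$. Put
$$
\theta_i=H_i\,(\pa T_i\,T_i^{-1})\,H_i^{-1},\qquad (H_1,H_2,H_3)=(\1,\,T_1,\,T_1T_2).
$$
Differentiating (T2) gives $\theta_1+\theta_2+\theta_3=0$. Hence the formula
\begin{equation}\label{cyc}
\omega_f(\pa,\pa')=\tr(\theta_i'\theta_{i+1}-\theta_i\theta'_{i+1}),
\end{equation}
which for $i=1$ is the definition of $\omega_f$, holds for every $i\in\mathbb Z/3$.

Let $V_a$ be the span of the last $a$ basis vectors. It is preserved by lower triangular matrices, and $(a\1-\h_{n-a})/n$ is a projector onto it. By (T1), $\pa T_i\,T_i^{-1}$ is conjugate to $\h_{n-a_i}$ by a lower triangular matrix. Therefore
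$$
\theta_i=a_i\1-n\,\Pi_i,\qquad\text{where $\Pi_i$ is a projector onto } H_iV_{a_i}.
$$
The relation $\sum\theta_i=0$ becomes $\Pi_1+\Pi_2+\Pi_3=\1$. The three images thus span $\mathbb C^n$, and their dimensions add up to $n$, so their sum is direct. It follows that each $\Pi_i$ vanishes on the images of the other two.

Choose $i$ as in \eqref{F}. By antisymmetry we may assume that $a_i\le a_i'$ and $a_{i+1}\le a'_{i+1}$. The images of $\Pi_i$ and $\Pi_{i+1}$ then lie in those of $\Pi_i'$ and $\Pi'_{i+1}$, respectively, so $\Pi'_{i+1}\Pi_i=\Pi_i'\Pi_{i+1}=0$. As the trace of a projector is its rank,
$$
\tr(\theta_i\theta'_{i+1})=-n\,a_ia'_{i+1},\qquad \tr(\theta'_i\theta_{i+1})=-n\,a'_ia_{i+1}.
$$
Now \eqref{cyc} gives \eqref{F}. \QED

\subsection{Computation of the form $\W$}

\begin{theorem}\label{explicit}
In the coordinates $(\zeta,\xi,\rho)$,
\begin{equation}\label{total}
2\W=\sum_v\omega_v+\sum_f\omega_f+2n\sum_v\sum_{j=1}^{n-1}\d\log m_{v;j}\wedge\d\rho_{v;j},
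\end{equation}
where $\omega_f$ is given by Proposition \ref{face} and, in the notation \eqref{eta},
\begin{equation}\label{omv}
\omega_v=\sum_{s\prec t\,\perp v}\tr(\d\eta_s\wedge\d\eta_t)=\sum_{s\prec t\,\perp v}\ \sum_{a,b=1}^{n-1}\G_{ab}\,\d\eta_{s;a}\wedge\d\eta_{t;b}.
\end{equation}
\end{theorem}
{\bf Proof.} Place the element $\wh S_e$ on each oriented edge $e$, and the element $e^{\omega_f/3}\,\wh T_i$ on each arc $\mathcal E_f^{(i)}$. We have $\wh S_{-e}=\wh S_e^{-1}$, and by \eqref{TTT} the product around the centre of each triangle is trivial. The holonomy of these elements is therefore a homomorphism $\wt M:\pi_1\to\wh{\mathcal G}$ lifting the monodromy.

We compute the forms $w_v$ of Theorem \ref{local}. Let $\wt G_v$ and $\wt Q_v$ be the lifted holonomies of $\delta_v$ and of the small loop, so that $\wt M(\gamma_v)^{-1}=\wt G_v\wt Q_v\wt G_v^{-1}$. Since $P$ is constant, $\wh T_i\wh S_e=\wh{T_iP}\,\wh{PS_e}$. Conjugating \eqref{wk} by $\wt G_v^{-1}$, we obtain
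$$
e^{w_v}=\wh R_v\wh\Lambda_v\wh R_v^{-1}\wt Q_v
=\exp\Big(\frac13\sum_{\mathcal E_f^{(i)}\perp v}\omega_f\Big)\;\wh R_v\wh\Lambda_v\wh R_v^{-1}\,\wh Y_{s_1}\cdots\wh Y_{s_{2q}} .
$$
Apply Lemma \ref{tri} to the last product, with the sequence $r_v,\lambda_v,-r_v,\eta_{s_1},\dots,\eta_{s_{2q}}$. There are three kinds of pairs.
\begin{itemize}
\item Pairs among the first three terms give $2\tr(\d r_v\wedge\d\lambda_v)=2n\sum_j\d\log m_{v;j}\wedge\d\rho_{v;j}$, by \eqref{m}.
\item Pairs among the $\eta$'s give $\omega_v$.
\item Mixed pairs give $\tr(\d\lambda_v\wedge\sum_s\d\eta_s)=-\tr(\d\lambda_v\wedge\d\lambda_v)=0$.
\end{itemize}
Each triangle has three arcs, so $\sum_v w_v$ is the right-hand side of \eqref{total}. By Theorem \ref{local} it equals $2\W$. \QED

\begin{remark}\rm
Formula \eqref{total} is the content of \cite[Theorems 4.1 and 4.2]{BK}. Splitting \eqref{omv} according to whether $s$ and $t$ are edges or arcs gives the four sums that make up $\omega_v$ there. Under the condition in \eqref{F} we have $F_{\ba\ba'}=\G_{a_i,\,n-a'_{i+1}}-\G_{a'_i,\,n-a_{i+1}}$. This is the coefficient of \cite[Proposition 4.1]{BK}, with each unordered pair of triples counted once. (The remark and the tables that follow that proposition are printed with the opposite sign.)
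\end{remark}

\begin{example}\rm
For $SL(2)$ there are no face coordinates, $\G_{11}=2$ and $m_v=\pm\exp(-\sum_{e\perp v}\zeta_e)$. Hence
$$
\W=\sum_v\Big(\sum_{e\prec e'\perp v}\d\zeta_e\wedge\d\zeta_{e'}+2\sum_{e\perp v}\d\rho_v\wedge\d\zeta_e\Big).
$$
For $SL(3)$, triangulate the sphere with four punctures as a tetrahedron, and take two edges $e\prec e'$ leaving the same vertex. The coefficient of $\d\zeta_{e;1}\wedge\d\zeta_{e';2}$ in $\W$ is $\G_{12}/2=3/2$. So for odd $n$ integrality does depend on the normalization of the toric variables.
\end{example}

\subsection{Integrality of the coefficients}

All the numbers $\G_{ab}$ and $F_{\ba\ba'}$ are divisible by $n$. For even $n$, Theorem \ref{main} is therefore proved. The next proposition completes the proof for odd $n$. Put
$$
l_{v;a}=\sum_{s\perp v}\eta_{s;a},\qquad \tau_v=\sum_{a<b}\G_{ab}\,\d l_{v;a}\wedge\d l_{v;b}.
$$

\begin{proposition}\label{integer}
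After adding to each $\rho_{v;j}$ a suitable linear combination of $\log m_{v;1},\dots,\log m_{v;n-1}$, formula \eqref{mainf} holds with
\begin{equation}\label{int}
2\sum_{j<k}n_{jk}\,\d\sigma_j\wedge\d\sigma_k=\sum_v(\omega_v-\tau_v)+\sum_f\omega_f ,
\end{equation}
and these $n_{jk}$ are integers.
\end{proposition}
{\bf Proof.} By \eqref{m} and the invertibility of $\G$, the $\d l_{v;a}$ are constant linear combinations of the $\d\log m_{v;j}$. Hence $\tau_v=2n\sum_j\d\log m_{v;j}\wedge\d\kappa_{v;j}$ with $\kappa_{v;j}$ linear in the $\log m_{v;i}$. Taking $\rho_{v;j}+\kappa_{v;j}$ as the new toric variables in \eqref{total} gives \eqref{int}.

Let $\pa,\pa'$ be two of the fields $\pa/\pa\sigma_j$. The numbers $\G_{aa}=na(n-a)$ are even, so modulo $2$
$$
\tau_v(\pa,\pa')\equiv\sum_{s,t\perp v}\tr(\pa\eta_s\,\pa'\eta_t),\qquad
\omega_v(\pa,\pa')\equiv\sum_{s\ne t\,\perp v}\tr(\pa\eta_s\,\pa'\eta_t).
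$$
The value of \eqref{int} on $(\pa,\pa')$ is thus congruent to $\sum_s\tr(\pa\eta_s\,\pa'\eta_s)+\sum_f\omega_f(\pa,\pa')$, where $s$ runs over all rays. This number vanishes unless the two coordinates belong to the same edge or to the same triangle. For $\zeta_{e;a}$ and $\zeta_{e;b}$ it equals $\G_{ab}+\G_{n-a,n-b}=2\G_{ab}$. For $\xi_{abc}$ and $\xi_{a'b'c'}$ we may assume $a\le a'$ and $b\le b'$, after rotating the indices and exchanging the triples if necessary. It then equals
$$
n\big(a(b'+c')+b(a'+c')+c'(a+b)\big)+n(ab'-a'b)=2n\,(ab'+ac'+bc').
$$
In every case it is even. \QED

\appendix
\section{The relation $T_1T_2T_3=\1$}\label{app}

This relation comes from the snake calculus of \cite[Section 9]{FG}. We verify it directly for the matrices \eqref{T}.

Put $y_{abc}=e^{-n\xi_{abc}}$, and write $[\,\cdots]$ for the product of the $y_{abc}$ over the triples satisfying the conditions in the brackets. We have $\exp(\xi_{abc}\h_{n-a})=e^{a\xi_{abc}}\,{\rm diag}(\1_{n-a},\,y_{abc}\1_a)$. Let $L_c^\circ$ and $T_i^\circ$ be the matrices with these scalar factors omitted. Since $a+b+c=n$, we must show that $T_1^\circ T_2^\circ T_3^\circ=\big(\prod y_{abc}\big)\1$.

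Consider arrays of numbers $u_{pqr}$, where $p,q,r\ge0$ and $p+q+r=n-1$. Their three sides are the column vectors
$$
u^{(1)}=(u_{0,\,j-1,\,n-j})_{j=1}^n,\qquad u^{(2)}=(u_{n-j,\,0,\,j-1})_{j=1}^n,\qquad u^{(3)}=(u_{j-1,\,n-j,\,0})_{j=1}^n .
$$
We use three recursions, each imposed for all $p+q+r=n-2$:
\begin{align}
u_{p,q,r+1}&=-[a>p,\ c=r+1]\,(u_{p+1,q,r}+u_{p,q+1,r}),\tag{$R_1$}\\
u_{p+1,q,r}&=-[b>q,\ a=p+1]\,(u_{p,q+1,r}+u_{p,q,r+1}),\tag{$R_2$}\\
u_{p,q+1,r}&=-[c>r,\ b=q+1]\,(u_{p,q,r+1}+u_{p+1,q,r}).\tag{$R_3$}
\end{align}
The matrix $L_{r+1}^\circ$ fixes the first $r+1$ entries of a vector $x$, and replaces each later entry $x_j$ by $[a>n-j,\ c=r+1]\,(x_j+x_{j-1})$. Suppose that $u$ satisfies $(R_1)$. By induction on $r$, the $j$th entry of $L_r^\circ\cdots L_1^\circ Pu^{(3)}$ is $(-1)^ru_{n-j,\,j-r-1,\,r}$ for $j>r$. This entry does not change after the step $r=j-1$, so $T_1^\circ u^{(3)}=u^{(2)}$. By cyclic symmetry, $(R_2)$ implies $T_2^\circ u^{(1)}=u^{(3)}$, and $(R_3)$ implies $T_3^\circ u^{(2)}=u^{(1)}$.

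The three recursions differ only by a rescaling. For $g_{pqr}=[a>p,\ c\le r]$ and $p+q+r=n-2$ we have
$$
\frac{g_{p,q,r+1}}{g_{p,q+1,r}}=[a>p,\ c=r+1],\qquad
\frac{g_{p,q+1,r}}{g_{p+1,q,r}}=[a=p+1,\ c\le r]=[b>q,\ a=p+1].
$$
Hence entrywise multiplication by $g$ turns a solution of $(R_2)$ into a solution of $(R_1)$, and it does not change $u^{(3)}$. Likewise $g'_{pqr}=[b>q,\ a\le p]$ turns a solution of $(R_3)$ into a solution of $(R_2)$, and it does not change $u^{(1)}$.

Let $u$ be the solution of $(R_3)$ with an arbitrarily prescribed side $u^{(2)}$. Then
$$
T_1^\circ T_2^\circ T_3^\circ\,u^{(2)}=T_1^\circ T_2^\circ\,(g'u)^{(1)}=T_1^\circ\,(gg'u)^{(3)}=(gg'u)^{(2)} .
$$
On the side $q=0$ the condition $b>q$ always holds, and $a>p$ implies $c\le r$. So on this side $gg'=[a>p]\,[a\le p]=\prod y_{abc}$, as required. \QED

\begin{thebibliography}{99}
\bibitem{AM} A.~Yu.~Alekseev, A.~Z.~Malkin, {\it Symplectic structure of the moduli space of flat connection on a Riemann surface}, Comm. Math. Phys. {\bf 169} (1995), 99--119.
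\bibitem{BK} M.~Bertola, D.~Korotkin, {\it Extended Goldman symplectic structure in Fock--Goncharov coordinates}, J. Differential Geom. {\bf 124} (2023), 397--442. We follow the numbering of arXiv:1910.06744.
\bibitem{Boalch} P.~Boalch, {\it Quasi-Hamiltonian geometry of meromorphic connections}, Duke Math. J. {\bf 139} (2007), 369--405.
\bibitem{BSZ} F.~Bonahon, Y.~S\"ozen, H.~Zeybek, {\it The symplectic structure of the $\mathrm{PGL}_n(\mathbb R)$-Hitchin component}, arXiv:2409.04905.
\bibitem{CGGS} R.~Casals, E.~Gorsky, M.~Gorsky, J.~Simental, {\it Algebraic weaves and braid varieties}, arXiv:2012.06931.
\bibitem{FG} V.~Fock, A.~Goncharov, {\it Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES {\bf 103} (2006), 1--211.
\bibitem{Goldman} W.~Goldman, {\it Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. {\bf 85} (1986), 263--302.
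\bibitem{Jeffrey} L.~Jeffrey, {\it Extended moduli spaces of flat connections on Riemann surfaces}, Math. Ann. {\bf 298} (1994), 667--692.
\bibitem{Mein} E.~Meinrenken, {\it Introduction to moduli spaces and Dirac geometry}, arXiv:2506.04150.
\bibitem{Mellit} A.~Mellit, {\it Cell decompositions of character varieties}, arXiv:1905.10685.
\bibitem{Milnor} J.~Milnor, {\it On the existence of a connection with curvature zero}, Comment. Math. Helv. {\bf 32} (1958), 215--223.
\bibitem{Severa} P.~\v Severa, {\it Moduli spaces of flat connections and Morita equivalence of quantum tori}, arXiv:1106.1366.
\bibitem{Sun} Z.~Sun, {\it Rank $n$ swapping algebra for $\mathrm{PGL}_n$ Fock--Goncharov $\mathcal X$ moduli space}, arXiv:1503.00918.
\bibitem{SWZ} Z.~Sun, A.~Wienhard, T.~Zhang, {\it Flows on the $\mathrm{PGL}(V)$-Hitchin component}, arXiv:1709.03580.
\bibitem{SZ} Z.~Sun, T.~Zhang, {\it The Goldman symplectic form on the $\mathrm{PGL}(V)$-Hitchin component}, arXiv:1709.03589.
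\end{thebibliography}

\end{document}
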